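\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\title{A short proof of the local identity for Lapid--Mao's conjecture: even unitary group case}
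\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Lapid and Mao reduced their formula for Whittaker coefficients on quasi-split unitary groups to the evaluation of a local constant. Morimoto evaluated this constant for $\mathrm{U}_{2n}$ over $p$-adic fields. We give a short and purely local proof of his theorem. For suitable test vectors, one Fourier inversion turns each side of the identity into a multiple of the same positive integral over the centralizer of a regular nilpotent element. The argument is uniform in the representation, the quadratic extension, the additive character and the residue characteristic.
\end{abstract}
\maketitle

\section{Introduction}
The Ichino--Ikeda conjecture \cite{II} expresses the square of an automorphic period through special $L$-values and local integrals of matrix coefficients. Lapid and Mao \cite{LM1} proposed a formula of the same kind for Whittaker coefficients. We are concerned with the quasi-split unitary group $\mathrm{U}_{2n}$ of a quadratic extension $E/F$ of number fields.

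Let $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ be an automorphic representation of $\GL_{2n}(\mathbb{A}_E)$, where the $\pi_i$ are distinct cuspidal representations of unitary type. Let $\sigma$ be its descent to $\mathrm{U}_{2n}(\mathbb{A}_F)$ in the sense of \cite{GRS}. Write $\mathcal{W}^{\psi_{N'}}$ for the Whittaker coefficient along a maximal unipotent subgroup $N'$, and $(\cdot,\cdot)$ for the Petersson pairing, both formed with probability measures.

\begin{theorem}[Theorem~5.5 in \cite{LM2}; see also Remark~1.1 in \cite{Mo1}]
There are local constants $c_{\pi_v}$ such that, for $\phi\in\sigma$, $\phi^\vee\in\sigma^\vee$ and every large finite set $S$ of places,
\[
\mathcal{W}^{\psi_{N'}}(\phi)\mathcal{W}^{\psi_{N'}^{-1}}(\phi^\vee)
=\frac{2^{1-k}}{\prod_{v\in S}c_{\pi_v}}\,
\frac{\prod_{j=1}^{2n}L^S(j,\eta_{E/F}^j)}{L^S(1,\pi,\mathrm{As}^-)}\,
\frac{\int^{st}_{N'(F_S)}(\sigma(u)\phi,\phi^\vee)\psi_{N'}(u)^{-1}\,du}{\vol(N'(\mathcal{O}_S)\backslash N'(F_S))}.
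\]
\end{theorem}

The conjecture of Lapid and Mao thus says that $\prod_v c_{\pi_v}=1$. They also predicted the value of each factor. Our aim is a new proof of the following case of their prediction.

\begin{theorem}[Morimoto, Theorems~1.2 and 3.2 in \cite{Mo1}]
\label{intro thm}
Let $v$ be a finite place which does not split in $E$, and let $\tau\in E_v^\times$ have trace zero. Then $c_{\pi_v}=\omega_{\pi_v}(\tau)$, where $\omega_{\pi_v}$ is the central character.
\end{theorem}

We prove the local form, Theorem~\ref{main} below, for every representation for which the constant is defined. The unitarizability assumed in \cite{Mo1} is not needed. In \cite[Section~8]{Mo1} the refined formal degree formula is deduced from this theorem. We do not revisit that deduction or the real case.

Morimoto's proof adapts the one given by Lapid and Mao \cite{LM3} for metaplectic groups. It passes to tempered representations by a classification theorem and a globalization. It then uses the stability and non-vanishing of Bessel functions, functional equations, and the model transitions of \cite{Mo2}. Split places are treated in the same way in \cite[Appendix~A]{Mo3}. Relative trace formulas give related results on formal degrees \cite{BP} and on odd unitary groups \cite{BPC}.

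The work closest to ours is the recent paper of Lapid, Mao and Morimoto \cite{LMM}, which determines the analogous constant for symplectic groups. The idea of testing the identity on a section built from a Howe vector appears there first. As outlined in \cite[Section~1.2]{LMM}, they evaluate both sides, using root exchange and the one-dimensionality of a space of Howe vectors. They first reduce to additive characters of order zero, and residue characteristic two requires a separate argument with a Gauss sum. This takes Sections~14--16 of that paper, about 45 pages. Some of that work concerns a metaplectic cover, which is absent here, and we claim nothing about their case.

Our proof has none of these steps, because it evaluates neither side. We regard $\mathrm{U}_{4n}$ as the doubled group of $\mathrm{U}_{2n}$, as in \cite{GPSR}. All the characters in the problem then come from one regular nilpotent matrix $f$. A companion matrix argument confines all the integrals to a compact group which acts on the test vectors through a Heisenberg group. One Fourier inversion on each side produces the same positive integral over the centralizer of $f$, and this integral cancels. Supports are needed only up to constant factors, so ramification and the prime $2$ play no role. The sign $\omega_\pi(\tau)$ is found by varying a central element of $\mathrm{U}_{2n}$.

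The compact subgroups and characters that we use go back to Howe, Rodier \cite{Ro}, and M{\oe}glin and Waldspurger \cite{MW}; see also \cite{Ba,Va}. Reducing integrals of localized vectors to linear algebra is in the spirit of Nelson and Venkatesh \cite{NV}, and the companion form is the simplest case of Kostant's slice \cite{Ko}. No theorem of these papers is used. From the theory of descent we quote only the facts in Section~3, which are needed to define $c_\pi$.

Sections~2 and 3 contain the notation and the statement. Section~4 introduces the doubling coordinates, Section~5 the test vectors, and Section~6 compares the two sides.

\section{Notation and Preliminaries}
\subsection{Groups and group elements}
\begin{itemize}
\item From now on $F$ is a finite extension of $\mathbb{Q}_p$ and $E/F$ is a quadratic field extension, with conjugation $x\mapsto\bar x$ and norm one group $E^1$. Fix $\tau\in E^\times$ with $\bar\tau=-\tau$.
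\item $|\cdot|$ is the normalized absolute value of $F$, extended to $E$, and $|x|_E=|x\bar x|$.
\item $m=2n$. The antidiagonal $k\times k$ matrix of ones is $w_k$, and $a^*=w_k\,{}^t\bar a^{-1}w_k$ for $a\in\GL_k(E)$.
\item $\mathrm{U}_{2k}$ is the isometry group of $\langle x,y\rangle=x\sm{}{w_k}{-w_k}{}{}^t\bar y$ on row vectors. We put $G=\mathrm{U}_{4n}$ and embed $G'=\mathrm{U}_{2n}$ by $g\mapsto\diag(1_n,g,1_n)$. The Lie algebras are $\fg$ and $\fg'$. The center of $G'$ is $E^1$.
\item $N\subset G$ and $N'\subset G'$ are the upper unitriangular subgroups, and $d=\dim_FN'=m(m-1)/2$.
\item $P=MU$ is the Siegel parabolic subgroup of $G$. Here $M$ consists of the $\varrho(a)=\diag(a,a^*)$ with $a\in\GL_m(E)$, and $U$ of the $\ell(x)=\sm1x{}1$ with $xw_m$ hermitian.
\item $\ell_M(x)=\varrho\sm1x{}1$ for $x\in\mathrm{Mat}_n(E)$. If $c=\ell_M(x)$, then $\underline c\in E^n$ is the last row of $x$.
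\item $\ft=\diag(1,-1,\dots,1,-1)\in\GL_m(E)$, $w_U=\sm{}{1_m}{-1_m}{}$ and
$\gamma=\left(\begin{smallmatrix}&1_n&&\\&&&1_n\\-1_n&&&\\&&1_n&\end{smallmatrix}\right)$.
\item $V$ consists of the elements of $N$ whose middle $m\times m$ block is $1$, and $V_-=\{v\in V:v_{n,n+1}=\dots=v_{n,2n}=0\}$.
\item $V_\gamma=V\cap\gamma^{-1}N\gamma=V\cap\gamma^{-1}P\gamma$. It consists of the $v\in V$ whose first row of $n\times n$ blocks is $(*,0,*,0)$, and it has codimension $3n^2$ in $V$.
\end{itemize}

\subsection{Characters}
Fix a character $\Upsilon$ of $E^\times$ extending the quadratic character $\eta_{E/F}$, and a non-trivial character $\psi_F$ of $F$. Put $\psi(x)=\psi_F((x+\bar x)/2)$ for $x\in E$, and
\begin{gather*}
\psi_N(u)=\psi(u_{1,2}+\dots+u_{m-1,m}),\qquad
\psi_{N'}(u)=\psi(u_{1,2}+\dots+u_{n-1,n}-\tfrac12u_{n,n+1}),\\
\psi_{V_-}(v)=\psi(-v_{1,2}-\dots-v_{n-1,n}+\tfrac12v_{n,3n+1}).
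\end{gather*}

\subsection{Measures}
\label{measures}
Haar measures on a group and on its Lie algebra are matched by the exponential map near $0$. The measures on $G'$ and $U$ are chosen so that the lattices of integral matrices in their Lie algebras have equal volume, as in \cite[Section~2.4]{Mo1}. The constant $c_\pi$ depends on no other choice of measure \cite[Remark~5.3]{LM2}.

\subsection{Weil representation}
Let $\omega$ be the Weil representation of $V\rtimes G'$ on $\mathcal{S}(E^n)$ attached to $\psi^{-1}$ and $\Upsilon^{-1}$. It satisfies
\begin{gather}
\label{weil V}
\omega(v)\Phi(0)=\psi_{V_-}(v)^{-1}\Phi(0)\quad(v\in V_-),\qquad
\omega(c)\Phi(\xi)=\Phi(\xi+\underline c)\quad(c=\ell_M(x)),\\
\label{weil G}
\omega\sm a{}{}{a^*}\Phi(\xi)=\Upsilon(\det a)^{-1}|\det a|_E^{1/2}\Phi(\xi a),\qquad
\omega\sm1x{}1\Phi(\xi)=\psi(-\tfrac12\xi xw_n{}^t\bar\xi)\Phi(\xi).
\end{gather}
The element $\sm{}{1_n}{-1_n}{}$ of $G'$ acts by a multiple of the Fourier transform for the pairing $\psi(-\xi w_n{}^t\bar\xi')$.

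\subsection{Stable integral}
The symbol $\int^{st}_{N'}$ denotes the common value of the integrals over all sufficiently large compact open subgroups of $N'$. For a compactly supported function it is the ordinary integral.

\section{Statement of main result}
\subsection{Local Fourier--Jacobi transform}
Let $\Omega$ be the space of left $(N,\psi_N)$-equivariant functions on $G$ which are right invariant under some open subgroup. We write $g\varphi$ for the right translate of a function $\varphi$. For $\varphi\in\Omega$ and $\Phi\in\mathcal{S}(E^n)$ put
\begin{equation}
\label{def A}
A(\varphi,\Phi,g)=\int_{V_\gamma\backslash V}\varphi(\gamma vg)\,\omega(vg)\Phi(0,\dots,0,1)\,dv,\qquad g\in G'.
\end{equation}
The integrand is compactly supported, and $A(\varphi,\Phi,\cdot)$ is left $(N',\psi_{N'})$-equivariant (\cite[Lemma~5.1]{LM2}, \cite[Section~3.1]{LM3}).

\subsection{Explicit local descent}
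Let $\pi$ be an irreducible generic representation of $M\simeq\GL_m(E)$ of unitary type, that is, with a non-zero $\GL_m(F)$-invariant linear form. In particular $\omega_\pi$ is trivial on $F^\times$. Let $\mathrm{Ind}(\pi)$ be the space of $W\in\Omega$ such that, for every $g\in G$, the function $\delta_P^{-1/2}W(\cdot\,g)$ on $M$ lies in the Whittaker model of $\pi$. Put $W_s=W\nu^s$, where $\nu(u\varrho(a)k)=|\det a|_E$ for $u\in U$ and $k\in G\cap\GL_{4n}(\mathcal{O}_E)$. The intertwining integral
\[
M_s^*W(g)=\int_UW_s(\varrho(\ft)w_Uug)\,du
\]
converges for $\mathrm{Re}\,s\gg0$, and its continuation is holomorphic at $s=\frac12$ \cite[Proposition~2.1]{LM2}. Its value there is denoted by $M^*W\in\Omega$. The map $W_{1/2}\mapsto M^*W$ commutes with right translation.

The descent $\cD=\cD_\psi^\Upsilon(\pi)$ is the span of the functions $A(M^*W,\Phi,\cdot)$. Let $\cD'$ be the descent of the Galois conjugate of $\pi$, formed with $\psi^{-1}$ and $\Upsilon^{-1}$. It consists of left $(N',\psi_{N'}^{-1})$-equivariant functions.

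\subsection{Good representations}
For $W'\in\cD'$ let $J(W',W,\Phi,s)$ be the continuation from $\mathrm{Re}\,s\gg0$ of
\[
\int_{N'\backslash G'}W'(g)A(W_s,\Phi,g)\,dg .
\]
\begin{definition}
The representation $\pi$ is good if $\cD$ and $\cD'$ are irreducible, every $J(W',W,\Phi,s)$ is holomorphic at $s=\frac12$, and $J(W',W,\Phi,\frac12)=[W',A(M^*W,\Phi,\cdot)]$ for a non-degenerate invariant pairing on $\cD'\times\cD$.
\end{definition}
For good $\pi$ there is a constant $c_\pi$ such that
\begin{equation}
\label{MI}
\int_{N'}^{st}J(uW',W,\Phi,\tfrac12)\psi_{N'}(u)\,du=c_\pi\,W'(1)\,A(M^*W,\Phi,1)
\end{equation}
for all $W'$, $W$ and $\Phi$ \cite[Section~5.3]{LM2}. In \cite{Mo1} the function $\Phi$ is absorbed into $W$ by a convolution, and the constant is the same.

\begin{theorem}
\label{main}
If $\pi$ is good, then $c_\pi=\omega_\pi(\tau)$.
\end{theorem}

The local components in Theorem~\ref{intro thm} are good by \cite[Theorem~5.5]{LM2}, so that theorem is a special case. Until the last step of the proof we fix $z\in E^1$ with $z\neq1$, and we put
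\[
\kappa=(1-z)(1-\bar z)=2-z-\bar z\in F^\times.
\]

\section{Doubling coordinates}
\subsection{A basis}
Let $e_1,\dots,e_{4n}$ be the standard basis of $E^{4n}$. For $1\le i\le n$ put
\[
a_i=-e_i,\qquad a_{n+i}=(-1)^{i-1}e_{3n+i},\qquad b_i=(-1)^{n-i}e_{n+i},\qquad b_{n+i}=e_{2n+i}.
\]
From now on we use the basis $a_1,\dots,a_m,b_1,\dots,b_m$, and we divide elements of $G$ and $\fg$ into four $m\times m$ blocks. The Gram matrix is $\diag(-S,S)$ with $S=(-1)^{n-1}\ft w_m$. The group $G'$ consists of the $\diag(1,g)$ with $gS\,{}^t\bar g=S$, and we write $g$ for $\diag(1,g)$. Likewise $\fg'=\{y:yS\text{ is hermitian}\}$. Inside $G'$ the change of basis only alters signs of entries.

Let $f\in\fg'$ have entries $f_{i+1,i}=-1$ and zeros elsewhere. Put
\[
\ff=\diag(f,f)\in\fg,\qquad \chi(g)=\psi(\tfrac12\tr\ff g)\quad(g\in G).
\]
Let $Q$ be the group of $g\in G$ such that all blocks of $g-1$ are strictly upper triangular. Let $Q^-$ be the group of $g\in G$ all of whose blocks are lower triangular. Then $\chi$ is a character on $Q$ and is trivial on $Q^-$. The signs in the basis were chosen so that
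\[
\chi|_{N'}=\psi_{N'},\qquad\chi|_{V_-}=\psi_{V_-}.
\]
In the new basis
\begin{equation}
\label{ellM}
\ell_M(x)=\begin{pmatrix}1&\diag(x',0)\\ \diag(0,x'')&1\end{pmatrix},\qquad
x'_{ij}=(-1)^{n+1-j}x_{ij},\quad x''_{ij}=(-1)^j\bar x_{n+1-j,n+1-i}.
\end{equation}
The group $C=V\cap Q^-$ consists of the $\ell_M(x)$ with $x$ lower triangular. We have $V=(V\cap Q)C$ and $V\cap Q\subset V_-$.

Write $\fg'=\fn\oplus\fb$, with $\fn$ strictly upper triangular and $\fb$ lower triangular. The centralizer $\fz$ of $f$ in $\fg'$ consists of polynomials in $f$. It lies in $\fb$, and $\dim_F\fz=m$. The alternating form
\[
\beta(y,x)=\tfrac12\tr(f[y,x])
\]
on $\fg'$ has radical $\fz$ and vanishes on $\fn\times\fn$ and $\fb\times\fb$. Hence it puts $\fb/\fz$ and $\fn$ in duality. Choose measures on $\fn$ and $\fb$ whose product is the measure on $\fg'$. Give $\fb/\fz$ the measure dual to that of $\fn$ under $\psi\circ\beta$. This fixes a measure on $\fz$.

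\subsection{Frames}
A \emph{frame} is an $m\times2m$ matrix $R=(R_1\,|\,R_2)$ whose rows are a basis of a maximal isotropic subspace. Sending $g\in G$ to the vectors $e_{m+1}g,\dots,e_{2m}g$ identifies $U\backslash G$ with the set of frames. Left multiplication by $\varrho(a)$ becomes $R\mapsto a^*R$. So each $\varphi\in\Omega$ is a function $\varphi[R]$ of a frame, and
\begin{equation}
\label{left}
\varphi[aR]=\psi(\tr fa)\,\varphi[R]\qquad\text{for upper unitriangular }a.
\end{equation}
The quotient of $E^{4n}$ by the row space of $R$ is the conjugate dual of that space. Therefore
\begin{equation}
\label{trace}
\psi(\tfrac12\tr XY)=\psi(\tr xy)\qquad\text{if }X,Y\in\fg,\ RX=xR,\ RY=yR.
\end{equation}

Let $\Delta$ be the row space of $(1|1)$ and $P_\Delta$ its stabilizer in $G$. If $R_1$ is invertible, then the row space of $R$ is $\Delta g$ for a unique $g\in G'$, namely $g=R_1^{-1}R_2$. In particular $N'$ acts simply transitively on the orbit $\Delta Q$. Since $(1|1)\ff=f(1|1)$, formulas \eqref{left} and \eqref{trace} give
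\begin{equation}
\label{stab}
\varphi[(1|1)pg]=\chi(p)\,\varphi[(1|1)g],\qquad p\in P_\Delta\cap Q,\ g\in G.
\end{equation}
Thus $\varphi[(1|1)q]\chi(q)^{-1}$ is a function on $\Delta Q$. Its integral for the $Q$-invariant measure is
\[
\Lambda(\varphi)=\int_{N'}\varphi[1|u]\,\chi(u)^{-1}\,du,
\]
and $\Lambda(q\varphi)=\chi(q)\Lambda(\varphi)$ for $q\in Q$.

For $\zeta\in E^1$ and $y\in\fg'$ put
\[
u_\zeta(y)=1+\begin{pmatrix}y&\zeta y\\-\bar\zeta y&-y\end{pmatrix}\in G.
\]
This is additive in $y$, it fixes the frame $(1|\zeta)$, and $\chi(u_\zeta(y))=1$. We have $(1|1)u_z(y)=(1|1)+(1-\bar z)y(1|z)$. Hence, for $g\in G'$,
\begin{equation}
\label{cayley}
\Delta u_z(y)=\Delta g\iff y\bigl(\kappa+(1-\bar z)(g-1)\bigr)=1-g.
\end{equation}

\begin{lemma}
\label{lem A}
Let $\varphi\in\Omega$. The integrand of $\Lambda(\varphi)$ is compactly supported. For a suitable Haar measure on $C$,
\begin{equation}
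\label{A formula}
A(\varphi,\Phi,g)=\int_C\Lambda(cg\varphi)\,\omega(g)\Phi(\underline c)\,dc.
\end{equation}
Moreover
\begin{equation}
\label{Lambda formula}
\Lambda(\varphi)=|\kappa|^d\int_\fn\varphi[(1|1)u_z(x)]\,dx,\qquad
\Lambda(z\varphi)=|\kappa|^d\int_\fn\varphi[(1|z)u_1(x)]\,dx.
\end{equation}
\end{lemma}
\begin{proof}
Orbits of unipotent groups on affine varieties are closed \cite[4.10]{Bo}, and unipotent groups over $F$ have trivial $H^1$ \cite[III.2.1]{Se}. So an algebraic subgroup of $Q$ whose orbit through $\Delta$ has dimension $d$ is transitive on $\Delta Q$, and it may be used to compute $\Lambda$.

Let $\varepsilon$ be the element \eqref{ellM} with $x'=x''=1$; it is the element $\varepsilon_1$ of \cite{LM3,Mo1}. The frame of $\gamma\varepsilon$ is $(1|1)$, and $\underline\varepsilon=(0,\dots,0,-1)$. Substituting $\varepsilon v$ for $v$ in \eqref{def A} gives
\[
A(\varphi,\Phi,g)=\int_{(V\cap P_\Delta)\backslash V}\varphi[(1|1)vg]\,\omega(vg)\Phi(0)\,dv .
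\]
The group $V\cap P_\Delta=\varepsilon^{-1}V_\gamma\varepsilon$ lies in $Q$, because $V_\gamma\subset Q$ and the blocks of $\varepsilon$ are diagonal. The orbit of $V\cap Q$ through $\Delta$ has dimension $3n^2-\dim C=3n^2-n(n+1)=d$. Write $v=qc$ with $q\in V\cap Q$ and $c\in C$, and apply \eqref{weil V}. This gives \eqref{A formula}. Compactness of the support is inherited from \eqref{def A}, on taking $c=g=1$ and $\Phi(0)\neq0$.

By \eqref{cayley} the orbit of $u_z(\fn)$ also has dimension $d$, and the resulting bijection $\fn\to N'$ has differential $-\kappa$ at $0$. This gives the first formula in \eqref{Lambda formula}. For the second, replace $(z,\varphi)$ by $(\bar z,z\varphi)$ and use $u_{\bar z}(x)z=zu_1(x)$.
\end{proof}

\begin{lemma}
\label{lem M}
Let $W\in\mathrm{Ind}(\pi)$ and $g\in G$. If the integrand below is compactly supported, then
\[
M^*W[(1|z)g]=\omega_\pi(1-z)\,|\kappa|^{d+m}\int_{\fg'}W_{1/2}[(1|1)u_z(y)g]\,dy .
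\]
\end{lemma}
\begin{proof}
Let $g_0\in G$ have frame $R=(1|z)g$, and let $R_0$ have rows $e_1g_0,\dots,e_mg_0$. As $\ft^*=-\ft$, the frame of $\varrho(\ft)w_U\ell(x)g_0$ is $\ft R_0+\ft xR$. These are all the frames $R'$ with $\langle R',R\rangle=\ft w_m=(-1)^{n-1}S$. The map $\ell(x)\mapsto\ft x$ is a bijection $U\to\fg'$ which matches the integral matrices, so it preserves measure. Hence
\[
M_s^*W[R]=\int_{\fg'}W_s[R'+yR]\,dy
\]
for any one such $R'$. Since $\langle(1|1),(1|z)\rangle=(\bar z-1)S$, we may take $R'=\lambda(1|1)g$ with $\lambda=(-1)^n(1-\bar z)^{-1}$. Then $R'+yR=\lambda(1|1)u_z((-1)^ny)g$. The scalar $\lambda$ comes out as
\[
\omega_\pi(\bar\lambda^{-1})\,|\bar\lambda^{-1}|_E^{m(s+m/2)}=\omega_\pi(1-z)\,|\kappa|^{m(s+m/2)}.
\]
The support of $W_s$ does not depend on $s$. So the integral is entire, and we may put $s=\frac12$.
\end{proof}

\section{Test vectors}
\subsection{A norm}
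Let $t\in F^\times$ and $\rho=|t|$. For $X\in\mathrm{Mat}_m(E)$ put
\[
\|X\|=\max_{i,j}|X_{ij}|\,\rho^{11(j-i)} ,
\]
and for a block matrix take the maximum over the blocks. This is the sup norm of $D^{-1}XD$, where $D=\diag(t^{11},t^{22},\dots,t^{11m})$. Hence it is ultrametric and submultiplicative, and $|\tr X|\le\|X\|$. Blockwise conjugation by $D$ preserves $\fg$, $\fg'$, $\fn$, $\fb$ and $\fz$. Also $D^{-1}fD=t^{-11}f$, so $\|f\|=\rho^{-11}$.

We write $O(\rho^j)$ for a quantity whose norm is at most $\rho^j$ times a constant independent of $t$. An element $g\in G$ is called \emph{close} if $g=1+O(\rho^4)$. Each assertion below holds, for any given implied constants, once $\rho$ is small enough. Only finitely many constants occur. The exponents are chosen so that $4+7=5+6=11<3\cdot4$.

Put
\[
K=\{g\in G:\|g-1\|\le\rho^6\},\qquad K'=K\cap G',\qquad\fk=\{X\in\fg:\|X\|\le\rho^6\}.
\]
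Let $\fn_0$, $\fb_0$, $\fz_0$ and $C_0$ be the balls of radius $\rho^4$ about the neutral element in $\fn$, $\fb$, $\fz$ and $C$. We shall use the following elementary facts.
\begin{itemize}
\item[(a)] For $X=O(\rho^4)$ the map $X\mapsto\exp X=1+X+O(\|X\|^2)$ is an isometry, and $K=\exp\fk$. Close elements normalize $K$. Since $2\cdot6>11$, the function $\chi$ is a character on $K$, and $\chi(\exp X)=\psi(\frac12\tr\ff X)$ for $X\in\fk$.
\item[(b)] The dual lattices of $\fk$ in $\fg$ and of $\fk\cap\fg'$ in $\fg'$, for $\psi(\frac12\tr XY)$, consist of elements $O(\rho^{-6})$. This is seen by conjugating by $D$.
\item[(c)] If $g\in G$ and $\|g-1\|<1$, then $g=qq^-$ with unique $q\in Q$ and $q^-\in Q^-$. Neither factor is farther from $1$ than $g$, and both lie in $G'$ if $g$ does. This is the Iwahori factorization of a principal congruence subgroup, conjugated by $D$.
\item[(d)] If $g\in G$ and $\|g-1\|<1$, then $\Delta g=\Delta g'$ with $g'\in G'$ and $\|g'-1\|\le\|g-1\|$. If $g$ lies in $Q$ or $Q^-$, so does $g'$. Indeed $g'=R_1^{-1}R_2$ for $R=(1|1)g$.
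\item[(e)] Close elements of $Q^-$ tend to $1$ in the usual topology as $\rho\to0$. So they fix any smooth vector chosen in advance.
\end{itemize}

We call $\varphi\in\Omega$ a \emph{Howe vector} if $k\varphi=\chi(k)\varphi$ for all $k\in K$. Let $g=\exp X$, $h=\exp Y$ and $c$ be close. Then $(hgc)^{-1}ghc=1+[X,Y]+O(\rho^{12})$ lies in $K$. So close elements commute modulo $K$, and a Howe vector satisfies
\begin{equation}
\label{comm}
ghc\,\varphi=\psi(\tfrac12\tr\ff[X,Y])\,hgc\,\varphi .
\end{equation}
The scalar is $1$ if $X$ commutes with $\ff$. The same holds on $G'$, with the inverse scalar, for vectors on which $K'$ acts by $\chi^{-1}$.

\begin{lemma}
\label{fourier}
Fix $\alpha\in F^\times$. If $\phi$ is a compactly supported function on $\fb/(\fb\cap\fk)$, then
\[
\int_{\fn_0}\int_\fb\phi(y)\psi(\alpha\beta(y,x))\,dy\,dx=|\alpha|^{-d}\int_\fz\phi(y)\,dy .
\]
\end{lemma}
\begin{proof}
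The integral over $x$ is $\vol(\fn_0)$ times the characteristic function of the dual lattice of $\fn_0$ in $\fb/\fz$. That lattice has volume $|\alpha|^{-d}\vol(\fn_0)^{-1}$. We have $\beta(Dy_0D^{-1},t^4Dx_0D^{-1})=t^{-7}\beta(y_0,x_0)$. So the elements of the lattice have representatives $O(\rho^7)$, and these lie in $\fb\cap\fk$.
\end{proof}

\subsection{Supports}
If the last row of $X\in\mathrm{Mat}_m(E)$ is $(0,\dots,0,1)$, then
\begin{equation}
\label{telescope}
\|X-1\|\le\rho^{11}\,\|[f,X]\| .
\end{equation}
Indeed, for $Y=X-1$ we have $[f,Y]_{i+1,j}=Y_{i+1,j+1}-Y_{ij}$, where $Y_{i+1,m+1}=0$. Now sum along a diagonal.

\begin{lemma}
\label{support 1}
Let $u\in N'$. If $\chi(uku^{-1})=\chi(k)$ for all $k\in K'\cap u^{-1}K'u$, then $u=1+O(\rho^5)$.
\end{lemma}
\begin{proof}
The dual of an intersection of lattices is the sum of their duals. So (a) and (b) give $u^{-1}fu-f=Z_1+u^{-1}Z_2u$ with $Z_i=O(\rho^{-6})$. Thus $[f,u]=uZ_1+Z_2u$, and \eqref{telescope} gives $u-1=O(\rho^5\|u\|)$. This forces $\|u\|=1$.
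\end{proof}

\begin{lemma}
\label{support 2}
Let $\varphi\in\Omega$ be a Howe vector. Suppose that $\varphi[(1|u)cg]\neq0$, where $u\in N'$, $c\in C$ and $g\in G'$.
\begin{enumerate}
\item If $g=1$, then $u$ and $c$ are $1+O(\rho^5)$.
\item If $\varphi$ is supported on the frames with row space in $\Delta K$, then $g\in N'\exp y$ for some $y\in\fb$ with $y=O(\rho^5)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=(1|u)cg$. In the notation of \eqref{ellM},
\begin{equation}
\label{R}
R_1=1+u\diag(0,x''),\qquad R_2=(u+\diag(x',0))g .
\end{equation}
Let $\fn_R$ be the set of $Y\in\fg$ such that $RY=yR$ with $y$ strictly upper triangular. It is conjugate to the Lie algebra of $N$. Its orthogonal complement $\fn_R^\perp$ for the trace form is the Borel subalgebra defined by allowing $y$ to be upper triangular. Choose $f_R\in\fg$ with $Rf_R=fR$.

For $Y\in\fn_R\cap\fk$ we have $\varphi[R\exp Y]=\varphi[(\exp y)R]$. By \eqref{left} and \eqref{trace} this gives $\psi(\frac12\tr(\ff-f_R)Y)=1$. By duality and (b), $\ff-f_R\in\fn_R^\perp+O(\rho^{-6})$. So there are $X\in\fg$ and $h\in\mathrm{Mat}_m(E)$ with
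\begin{equation}
\label{stable}
RX=hR,\qquad X=\ff+O(\rho^{-6}),\qquad h-f\text{ upper triangular}.
\end{equation}

Let $e=\diag(1,0,\dots,0)$, so that $R_1e=e$. There is an upper unitriangular $a$ with $ah^ke=f^ke$ for $0\le k<m$. Replace $R$ by $aR$ and $h$ by $aha^{-1}$. Then \eqref{stable} and $R_1e=e$ still hold, and now $h^ke=f^ke$ for $k<m$. In other words $h$ is a companion matrix: $h-f$ vanishes outside the last column. Put $\mu=\|R\|\ge1$. From $h^kR=RX^k$ we obtain
\[
h^ke=R_1f^ke+O(\mu\rho^{5-11k}),\qquad0\le k\le m.
\]
For $k<m$, right multiplication by $f^ke$ extracts column $k+1$, up to sign, and multiplies its norm by $\rho^{-11k}$. Also $f^m=0$ and $h^me=(h-f)f^{m-1}e$. So the cases $k<m$ and $k=m$ give, respectively,
\begin{equation}
\label{R1}
R_1=1+O(\mu\rho^5),\qquad h-f=O(\mu\rho^{-6}).
\end{equation}

(1) Here the last row of $R_2$ is $(0,\dots,0,1)$, so $hR_2=fR_2+(h-f)$. The second block of \eqref{stable} gives $[f,R_2]=O(\mu\rho^{-6})$. By \eqref{telescope}, $R_2=1+O(\mu\rho^5)$. Hence $\mu=1$ and $R=(1|1)+O(\rho^5)$. By \eqref{R}, the upper left $n\times n$ block of $R_1^{-1}R_2-1$ is the sum of a strictly upper triangular matrix and the lower triangular matrix $x'$. So $x'=O(\rho^5)$ and $c=1+O(\rho^5)$. Finally $(a|au)=Rc^{-1}=(1|1)+O(\rho^5)$, which bounds $u$.

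(2) By (d) we have $R_2=R_1k$ with $k\in K'$. So $\mu=\|R_1\|$, and \eqref{R1} gives $\mu=1$ and $R_1=1+O(\rho^5)$. By \eqref{R},
\[
gk^{-1}=(u+\diag(x',0))^{-1}a^{-1}R_1 .
\]
All three factors have lower left $n\times n$ block zero, so $gk^{-1}$ lies in the Siegel parabolic subgroup of $G'$. Its lower right block, which determines its Levi component, is an upper unitriangular matrix times $1+O(\rho^5)$. Thus $N'g$ contains an element $1+O(\rho^5)$, and (c) completes the proof.
\end{proof}

\subsection{Choice of the data}
\begin{lemma}
\label{data}
There are $W\in\mathrm{Ind}(\pi)$, $W'\in\cD'$ and $\Phi\in\mathcal{S}(E^n)$ with the following properties, where $\varphi=W_{1/2}$.
\begin{enumerate}
\item $\varphi$ is a Howe vector supported on the frames with row space in $\Delta K$.
\item $u_z(y)\varphi=\exp(-\kappa y)\varphi$ for $y\in\fz$ with $y=O(\rho^4)$.
\item $\Lambda(\varphi)>0$, and $\Lambda(b\varphi)\ge0$ for every close $b\in Q^-$.
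\item $K'$ acts on $W'$ by $\chi^{-1}$, and $W'(\exp y)=1$ for $y\in\fz_0$.
\item $\Phi$ is the characteristic function of an $\mathcal{O}_E$-lattice, and it is fixed by the close elements of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Independently of $t$, fix $W_0\in\mathrm{Ind}(\pi)$ such that $\varphi_0=(W_0)_{1/2}$ has $\varphi_0[1|1]=1$. Let $\varphi_1$ be the average of $\chi(p)^{-1}p\varphi_0$ over $p\in K\cap P_\Delta$. Put
\[
\varphi[a(1|1)k]=\chi(k)\,\varphi_1[a|a],\qquad a\in\GL_m(E),\ k\in K,
\]
and $\varphi=0$ on all other frames. This is well defined because $K\cap P_\Delta$ acts on $\varphi_1$ by $\chi$. It has the form $W_{1/2}$ and satisfies (1).

We record two more properties. If $p\in K\cap P_\Delta$ is written as $qq^-$ by (c), then $\Delta q=\Delta(q^-)^{-1}$, so $q\in P_\Delta$ by (d). Hence $\varphi_0[(1|1)p]=\chi(p)$ by (e) and \eqref{stab}, and $\varphi[1|1]=1$. Next,
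\begin{equation}
\label{fix}
\text{if $p\in P_\Delta\cap Q^-$ is close and $\chi(p^{-1}kp)=\chi(k)$ for all $k\in K$, then $p\varphi=\varphi$.}
\end{equation}
Indeed, $p$ fixes $\varphi_0$ by (e), and it commutes with both steps of the construction.

(2) The element $Z=u_z(y)-1+\diag(0,\kappa y)$ of $\fg$ has lower triangular blocks and commutes with $\ff$. It satisfies $(1|1)Z=(1-\bar z)y(1|1)$. So $\exp Z$ fixes $\varphi$ by \eqref{fix}. We have $u_z(y)=\exp(-\kappa y)\exp(Z)k$ with $k\in Q^-$ and $k=1+O(\rho^8)$, and $k$ also fixes $\varphi$.

(3) We have $\Lambda(\varphi)=\vol(N'\cap K)>0$. Suppose that $\Lambda(b\varphi)\ne0$. By (d), write $b=pb'$ with close elements $p\in P_\Delta\cap Q^-$ and $b'\in G'\cap Q^-$. There is $u\in N'$ with $\Delta ub\in\Delta K$, and $u$ is close by (d). Since $u$ and $p$ commute modulo $K$, we get $\Delta ub'\in\Delta K$, that is, $ub'\in K'$. By (c), $b'\in K\cap Q^-$, and so $b\varphi=p\varphi$. Now $K$ acts on $p\varphi$ by the character $k\mapsto\chi(p^{-1}kp)$. It is trivial on $K\cap Q^-$, and it agrees with $\chi$ on $K\cap Q$ because $\Lambda(p\varphi)\neq0$. Hence it equals $\chi$, and \eqref{fix} gives $b\varphi=\varphi$.

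(4) Independently of $t$, fix $W_0'\in\cD'$ with $W_0'(1)=1$. Let $W'$ be the average of $\chi(k)kW'_0$ over $K'$. Then $W'(1)=1$ by (c) and (e). For $y\in\fz_0$, the element $\exp y$ fixes $W_0'$ and commutes with the averaging, so it fixes $W'$.

(5) Take the lattice $|\xi_j|\le\rho^{6+11(n-j)}$, $1\le j\le n$. The Fourier transform of $\Phi$ is supported where $\xi_j=O(\rho^{-6-11(j-1)})$. As in (c), a close element of $G'$ is a product of close elements of the Siegel Levi subgroup, the Siegel radical and the opposite radical. We apply \eqref{weil G}. A factor of the first kind preserves the lattice and has $\det a=1+O(\rho^4)$. For one of the second kind, the argument of $\psi$ is $O(\rho^{4+12-11})$ on the support of $\Phi$. For one of the third kind, it is $O(\rho^{4-12+11})$ on the support of the Fourier transform. So each factor fixes $\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
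Take the data of Lemma~\ref{data}. Put $\varphi^*=M^*W$, $\cA(g)=A(\varphi,\Phi,g)$ and
\[
I=\int_{\fz_0}\cA(\exp y)\,dy .
\]
By \eqref{A formula} and Lemma~\ref{support 2}(2), $\cA$ is supported on the cosets $N'\exp y$ with $y\in\fb$ and $y=O(\rho^5)$. So $I$ does not change if the radius of $\fz_0$ is multiplied by a constant.

For $y\in\fz$ with $y=O(\rho^4)$, the function $\exp(y)\varphi$ is again a Howe vector. By \eqref{A formula}, Lemma~\ref{support 2}(1) and Lemma~\ref{data}(5),
\begin{equation}
\label{A on z}
\cA(\exp y)=\int_{C_0}\Lambda(c\exp(y)\varphi)\,\Phi(\underline c)\,dc .
\end{equation}
The integrand is locally constant in $(c,y)$. By Lemma~\ref{data}(3) it is non-negative, and positive at $(1,0)$. Hence $I>0$.

\begin{proposition}
\label{left side}
We have $\displaystyle\int_{N'}^{st}J(uW',W,\Phi,\tfrac12)\psi_{N'}(u)\,du=I$.
\end{proposition}
\begin{proof}
Each $W_s$ has the same support as $\varphi$. By \eqref{A formula} and Lemma~\ref{support 2}(2), all the functions $A(W_s,\Phi,\cdot)$ are supported in $N'\exp\fb_0$. So no continuation is needed, and
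\[
j(h):=J(hW',W,\Phi,\tfrac12)=\int_{N'\backslash G'}W'(gh)\cA(g)\,dg=\int_{\fb_0}W'(\exp(y)h)\cA(\exp y)\,dy,\qquad h\in G'.
\]
The group $K'$ acts on $\cA$ by $\chi$ and on $W'$ by $\chi^{-1}$. Thus $j(kh)=j(hk)=\chi(k)^{-1}j(h)$ for $k\in K'$. By Lemma~\ref{support 1}, the restriction of $j$ to $N'$ is supported in $\exp\fn_0$. For $x\in\fn_0$ and $y\in\fb_0$, formula \eqref{comm} gives
\[
W'(\exp y\exp x)\,\psi_{N'}(\exp x)=\psi(-\beta(y,x))\,W'(\exp y).
\]
So the stable integral equals
\[
\int_{\fn_0}\int_{\fb_0}W'(\exp y)\cA(\exp y)\,\psi(-\beta(y,x))\,dy\,dx .
\]
By Lemma~\ref{fourier} and Lemma~\ref{data}(4), this is $I$.
\end{proof}

\begin{proposition}
\label{right side}
We have $A(M^*W,\Phi,z)=\Upsilon(z)^{-n}\,\omega_\pi(1-z)\,I$.
\end{proposition}
\begin{proof}
By \eqref{weil G}, $\omega(z)\Phi=\Upsilon(z)^{-n}\Phi$. Conjugation by $z$ preserves $C$, the function $\Phi(\underline c)$, the norm and $\ff$. In particular $z\varphi^*$ is a Howe vector, as $\varphi^*$ is one. So \eqref{A formula} and Lemma~\ref{support 2}(1) give
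\begin{equation}
\label{A at z}
A(\varphi^*,\Phi,z)=\Upsilon(z)^{-n}\int_{C_0}\Lambda(zc\varphi^*)\,\Phi(\underline c)\,dc .
\end{equation}
Fix $c\in C_0$, and compute $\Lambda(zc\varphi^*)$ by the second formula in \eqref{Lambda formula}. By Lemma~\ref{support 2}(1) and \eqref{cayley} for $\bar z$, only $x=O(\rho^5)$ contributes. Then Lemma~\ref{lem M} gives
\[
\Lambda(zc\varphi^*)=|\kappa|^d\int_{\fn_0}\varphi^*[(1|z)u_1(x)c]\,dx
=\omega_\pi(1-z)|\kappa|^{2d+m}\int_{\fn_0}\int_{\fg'}\varphi[(1|1)u_z(y)u_1(x)c]\,dy\,dx .
\]
That lemma applies because the last integrand vanishes unless $y=O(\rho^4)$, by Lemma~\ref{data}(1), (d) and \eqref{cayley}.

We move $u_1(x)$ to the left by \eqref{comm}, where it fixes $(1|1)$. Since
\[
\tr\left(\sm1z{-\bar z}{-1}\sm11{-1}{-1}\right)=\kappa,
\]
the integrand becomes $\psi(\kappa\beta(y,x))\,\varphi[(1|1)u_z(y)c]$. The character does not depend on the $\fn$-component of $y$. We integrate over that component by the first formula in \eqref{Lambda formula}:
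\[
\Lambda(zc\varphi^*)=\omega_\pi(1-z)|\kappa|^{d+m}\int_{\fn_0}\int_\fb\Lambda(u_z(y)c\varphi)\,\psi(\kappa\beta(y,x))\,dy\,dx .
\]
The function $y\mapsto\Lambda(u_z(y)c\varphi)$ is supported where $y=O(\rho^4)$. It is invariant under $\fb\cap\fk$, because $c^{-1}u_z(\fb\cap\fk)c\subset K\cap Q^-$. So Lemma~\ref{fourier} gives
\[
\Lambda(zc\varphi^*)=\omega_\pi(1-z)|\kappa|^{m}\int_\fz\Lambda(u_z(y)c\varphi)\,dy .
\]
For $y\in\fz$ with $y=O(\rho^4)$, we have $u_z(y)c\varphi=cu_z(y)\varphi=c\exp(-\kappa y)\varphi$ by \eqref{comm} and Lemma~\ref{data}(2). As $\dim\fz=m$, the substitution $y\mapsto-y/\kappa$ removes the factor $|\kappa|^m$. Now insert the result in \eqref{A at z} and use \eqref{A on z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $A(M^*W,\Phi,\cdot)$ lies in the irreducible representation $\cD$. If $\omega_\cD$ denotes the central character, then $A(M^*W,\Phi,z)=\omega_\cD(z)A(M^*W,\Phi,1)$. Insert Propositions~\ref{left side} and \ref{right side} in \eqref{MI}, and cancel $I$. We obtain
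\begin{equation}
\label{final}
c_\pi\,\omega_\pi(1-z)=\omega_\cD(z)\Upsilon(z)^n .
\end{equation}
This no longer involves the test vectors, so it holds for every $z\in E^1$ other than $1$.

Take $z=x/\bar x$ with $x\in E\setminus F$. Then $1-z=(\bar x-x)x/(x\bar x)\in\tau xF^\times$. Since $\omega_\pi$ is trivial on $F^\times$, equation \eqref{final} says that the character
\[
\theta(x)=\omega_\cD(x/\bar x)\,\Upsilon(x/\bar x)^n\,\omega_\pi(x)^{-1}
\]
of $E^\times$ takes the constant value $c_\pi\omega_\pi(\tau)$ outside $F$. Both $1+\tau$ and its square lie outside $F$, so this value is $1$. As $\tau^2\in F^\times$, we conclude that $c_\pi=\omega_\pi(\tau)^{-1}=\omega_\pi(\tau)$.
\end{proof}

\begin{Remark}
The proof also gives $\theta=1$, that is, $\omega_\cD(x/\bar x)=\omega_\pi(x)\Upsilon(x)^{-2n}$. This is the central character of $\pi\otimes\Upsilon^{-1}$, as base change predicts. In \cite{Mo1} the value $\omega_\pi(\tau)$ is also written $\omega_\sigma(-1)$. That notation requires $\sigma$ to be normalized by $\omega_\sigma(x/\bar x)=\omega_\pi(x)$. For the descent itself one has $\omega_\cD(-1)=\eta_{E/F}(-1)^n\omega_\pi(\tau)$.
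\end{Remark}

\end{document}
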